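\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newcommand{\Jb}{\overline{J}}
\allowdisplaybreaks

\title[Ranks and cranks modulo $4$ and $8$]{A short proof of the dissections of ranks and cranks of partitions modulo $4$ and $8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mortenson dissected the deviations of the rank and the crank of partitions from equidistribution modulo $4$ and $8$. We give a short proof of all of these dissections, assuming only the two generating functions and Jacobi's triple product identity. We write an identity of Ramanujan as a relation between the rank and the crank, and prove it from two symmetries and one residue. One sum over the eighth roots of unity then treats both statistics and every residue class. The rank dissections of Andrews, Berndt, Chan, Kim and Malik follow in a few lines.
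\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Notation}
Throughout, $0<|q|<1$ and $x\in\mathbb{C}^*:=\mathbb{C}\setminus\{0\}$. For $0\le n\le\infty$ put $(x)_n=(x;q)_n:=\prod_{0\le k<n}(1-xq^k)$. The triple product identity reads
\[
j(x;q):=(x)_\infty(q/x)_\infty(q)_\infty=\sum_{n\in\mathbb{Z}}(-1)^nq^{\binom n2}x^n .
\]
We abbreviate $J_{a,m}:=j(q^a;q^m)$, $\Jb_{a,m}:=j(-q^a;q^m)$, $J_m:=(q^m;q^m)_\infty$, and
\[
\varphi(q):=j(-q;q^2),\qquad \psi(q):=j(-q;q^4).
\]

\section{Introduction}
Relations among the ranks of partitions are governed by the universal mock theta function
\begin{equation}\label{eq:g}
g(x;q):=x^{-1}\Big(-1+\sum_{n\ge0}\frac{q^{n^2}}{(x)_{n+1}(q/x)_n}\Big).
\end{equation}
Dyson's \emph{rank} \cite{D} is obtained by subtracting the number of parts from the largest part. The \emph{crank} of Andrews and Garvan \cite{AG} is the largest part if the partition has no ones; if it has $\nu>0$ ones, the crank is the number of parts exceeding $\nu$, minus $\nu$. Let $N(m,n)$ and $C(m,n)$ count the partitions of $n$ with rank $m$ and with crank $m$. Then \cite{AG,G1}
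\begin{align}
R(x;q)&:=\sum_{m,n}N(m,n)x^mq^n=\sum_{n\ge0}\frac{q^{n^2}}{(xq)_n(q/x)_n}=(1-x)\big(1+xg(x;q)\big),\label{eq:R}\\
K(x;q)&:=\sum_{m,n}C(m,n)x^mq^n=\frac{(q)_\infty}{(xq)_\infty(q/x)_\infty}=\frac{(1-x)J_1^2}{j(x;q)}.\label{eq:K}
\end{align}
As usual, these series define the counts for $n=0$, and the crank counts for $n=1$.

Let $p(n)$ be the number of partitions of $n$. Write $N(a,M;n)$ and $C(a,M;n)$ for the sums of $N(m,n)$ and $C(m,n)$ over $m\equiv a\pmod M$. Atkin and Swinnerton-Dyer \cite{ASD} proved Dyson's conjectures on the rank for $M=5$ and $7$. For $M=4$ and $8$, Lewis and Santa-Gadea \cite{LSG} proved relations between the two statistics, for instance
\begin{equation}\label{eq:LSG}
C(1,8;4n)=C(3,8;4n)=N(2,8;4n)=N(4,8;4n).
\end{equation}
Mortenson \cite{M}, following \cite{HM2}, explained such relations by dissecting the \emph{deviations}
\begin{align*}
D(a,M)&:=\sum_{n\ge0}\Big(N(a,M;n)-\frac{p(n)}M\Big)q^n,\\
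D_C(a,M)&:=\sum_{n\ge0}\Big(C(a,M;n)-\frac{p(n)}M\Big)q^n .
\end{align*}
His results are stated in terms of
\begin{align*}
\vartheta_8(a_0,\dots,a_7)&:=\frac1{8J_4}\Big[a_0\Jb_{4,8}\Jb_{28,64}+a_1q^4\Jb_{0,8}\Jb_{52,64}+a_2q\Jb_{4,8}\Jb_{20,64}\\
&\qquad\qquad+a_3q\Jb_{0,8}\Jb_{28,64}+a_4q^2\Jb_{0,8}\Jb_{20,64}+a_5q^6\Jb_{4,8}\Jb_{60,64}\\
&\qquad\qquad+a_6q^3\Jb_{4,8}\Jb_{52,64}+a_7q^7\Jb_{0,8}\Jb_{60,64}\Big],\\
\vartheta_8'(c_0,\dots,c_3)&:=\frac{J_{4,8}}{2J_4}\Big[c_0\Jb_{28,64}+c_1q\Jb_{20,64}+c_2q^6\Jb_{60,64}+c_3q^3\Jb_{52,64}\Big],\\
G_8(b_0,\dots,b_3)&:=b_0\big(1+q^2g(q^2;q^{16})\big)+b_1\big(-1+q^2g(-q^2;q^{16})\big)\\
&\qquad+b_2q^5g(q^6;q^{16})+b_3q^5g(-q^6;q^{16}),\\
\vartheta_4(a_0,\dots,a_3)&:=\frac1{4J_4}\Big[a_0\Jb_{4,8}\Jb_{6,16}+a_1q^2\Jb_{0,8}\Jb_{14,16}\\
&\qquad\qquad+a_2q\Jb_{4,8}\Jb_{14,16}+a_3q\Jb_{0,8}\Jb_{6,16}\Big],\\
G_4(b_0,b_1)&:=G_8(0,b_0,0,b_1).
\end{align*}

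\begin{theorem}[{\cite[Theorems 5.1 and 8.1]{M}}]\label{thm:8}
The deviations modulo $8$ are
\begin{align*}
D(0,8)&=\vartheta_8(-9,7,-3,5,-1,-1,5,-3)+G_8(1,-1,0,0),\\
D(1,8)=D(7,8)&=\vartheta_8(7,-5,-3,1,3,-1,-3,1)+\tfrac12G_8(-1,1,1,1),\\
D(2,8)=D(6,8)&=\vartheta_8(-1,-1,5,-3,-1,-1,5,-3)+G_8(0,0,0,-1),\\
D(3,8)=D(5,8)&=\vartheta_8(-1,3,-3,1,-5,7,-3,1)+\tfrac12G_8(1,1,-1,1),\\
D(4,8)&=\vartheta_8(-1,-1,5,-3,7,-9,-3,5)+G_8(-1,-1,0,0),\\[4pt]
D_C(0,8)&=\vartheta_8(3,-1,1,-3,-1,3,1,-3)+\vartheta_8'(1,-1,-1,1),\\
D_C(1,8)=D_C(7,8)&=\vartheta_8(-1,-1,1,1,-1,-1,1,1)+\vartheta_8'(0,1,0,-1),\\
D_C(2,8)=D_C(6,8)&=\vartheta_8(-1,3,-3,1,3,-1,-3,1),\\
D_C(3,8)=D_C(5,8)&=\vartheta_8(-1,-1,1,1,-1,-1,1,1)+\vartheta_8'(0,-1,0,1),\\
D_C(4,8)&=\vartheta_8(3,-1,1,-3,-1,3,1,-3)+\vartheta_8'(-1,1,1,-1).
\end{align*}
\end{theorem}

\begin{theorem}[{\cite[Theorems 1.4 and 1.5]{M}}]\label{thm:4}
The deviations modulo $4$ are
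\begin{align*}
D(0,4)&=\vartheta_4(-5,3,1,1)+2G_4(-1,0),& D_C(0,4)&=\vartheta_4(3,-1,1,-3),\\
D(1,4)&=\vartheta_4(3,-1,-3,1)+G_4(1,1),& D_C(1,4)&=\vartheta_4(-1,-1,1,1),\\
D(2,4)&=\vartheta_4(-1,-1,5,-3)+2G_4(0,-1),& D_C(2,4)&=\vartheta_4(-1,3,-3,1),
\end{align*}
together with $D(3,4)=D(1,4)$ and $D_C(3,4)=D_C(1,4)$.
\end{theorem}

From these he recovered the following result of Andrews, Berndt, Chan, Kim and Malik.

\begin{theorem}[{\cite{ABCKM}, as stated in \cite[Theorems 1.2 and 1.3]{M}}]\label{thm:ABCKM}
The rank differences satisfy
\begin{align*}
D(0,4)-D(2,4)&=2-2q^2g(-q^2;q^{16})+2q^5g(-q^6;q^{16})-\frac{J_{2,4}}{J_4}\big(\Jb_{6,16}-q\Jb_{2,16}\big),\\
D(0,8)-D(4,8)&=2+2q^2g(q^2;q^{16})-\frac{\Jb_{2,4}}{J_4}\big(J_{6,16}-qJ_{2,16}\big),\\
D(1,8)-D(3,8)&=-1-q^2g(q^2;q^{16})+q^5g(q^6;q^{16})+\frac{\Jb_{2,4}J_{6,16}}{J_4}.
\end{align*}
\end{theorem}

We prove all three theorems from \eqref{eq:R}, \eqref{eq:K} and the triple product identity. The main step expresses the rank through the crank.

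\begin{theorem}\label{thm:key}
As meromorphic functions of $x\in\mathbb{C}^*$,
\begin{equation}\label{eq:key}
\begin{split}
R(x;q)&=\frac{\varphi(q)}{j(-qx^2;q^2)}\,K(x;q)\\
&\qquad+q(x^2-x)\,g(-qx^2;q^4)+q(x^{-2}-x^{-1})\,g(-qx^{-2};q^4).
\end{split}
\end{equation}
\end{theorem}

Theorem \ref{thm:key} is a rearrangement of an identity of Ramanujan \cite[p.~32]{RLN}, \cite[(12.5.3)]{AB}. The idea of applying that identity twice, to pass from base $q$ to base $q^{16}$, is Mortenson's. He quotes the identity and its even and odd parts, and computes the deviations one at a time, with separate calculations for ranks and cranks. This requires limits at a pole of $g$ and two addition formulas for theta functions. For Theorem \ref{thm:ABCKM} he needs two further three-term theta identities \cite[Propositions 2.4 and 2.5]{M}. Cui, Gu and Su \cite{CGS}, in proving a related entry of the lost notebook, substitute fourth and eighth roots of unity directly into Ramanujan's identity, and we do the same. They too quote that identity, and they use both three-term identities.

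The present proof is simpler in three respects. First, Ramanujan's identity is proved directly from \eqref{eq:g}, without Lambert series, Appell--Lerch sums or $q$-hypergeometric transformations. We write it in two ways, each with a symmetry that holds term by term, and only one residue has to be computed. Second, the rank needs no theta calculation of its own. At an eighth root of unity, the quotient in \eqref{eq:key} merely exchanges one factor of $K(x;q)$ for $\varphi(q)$. Third, the addition formulas and three-term identities disappear. The only additive property of theta functions that we use is the splitting of a series into even and odd terms. We do not revisit the sections of \cite{M} on the moduli $5$ and $7$ or on Lewis's conjectures.

Section \ref{sec:prelim} collects elementary facts, and Section \ref{sec:key} contains the proof of Theorem \ref{thm:key}. Theorems \ref{thm:8} and \ref{thm:4} are deduced in Section \ref{sec:main}, and Theorem \ref{thm:ABCKM} in Section \ref{sec:ABCKM}.

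\section{Preliminaries}\label{sec:prelim}
The product for $j$ shows that $j(x;q)=j(q/x;q)$ and that
\begin{equation}\label{eq:prod}
\varphi(q)=\frac{J_2^5}{J_1^2J_4^2},\quad \varphi(-q)=\frac{J_1^2}{J_2},\quad
\psi(q)=\frac{J_2^2}{J_1},\quad \psi(-q)=\frac{J_1J_4}{J_2}.
\end{equation}
Separating even and odd $n$ in the series for $j$ gives
\begin{equation}\label{eq:split}
j(x;q)=j(-qx^2;q^4)-x\,j(-q^3x^2;q^4).
\end{equation}
Both $R$ and $K$ are unchanged by $x\mapsto1/x$, and both equal $\sum p(n)q^n=1/J_1$ at $x=1$.

The following facts about $g$ are standard; see for example \cite{H,HM1}.

\begin{proposition}\label{prop:g}
The function $g(x;q)$ is holomorphic on $\mathbb{C}^*$ except for at most simple poles at the integral powers of $q$, and $(1-x)g(x;q)\to1/J_1$ as $x\to1$. Moreover,
\begin{equation}\label{eq:gsym}
g(x;q)=\sum_{n\ge0}\frac{q^{n^2+n}}{(x)_{n+1}(q/x)_{n+1}}=g(q/x;q).
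\end{equation}
\end{proposition}

\begin{proof}
The poles are visible in \eqref{eq:g}, and the limit is $R(1;q)$ by \eqref{eq:R}. With $t_n:=q^{n^2}/\big((x)_n(q/x)_n\big)$ we have
\[
t_n-t_{n+1}=\frac{q^{n^2}(1-q^{n+1}/x-xq^n)}{(x)_{n+1}(q/x)_{n+1}}
=\frac{q^{n^2}}{(x)_{n+1}(q/x)_n}-\frac{xq^{n^2+n}}{(x)_{n+1}(q/x)_{n+1}} .
\]
Summing over $n\ge0$ and using $t_0=1$ gives the series in \eqref{eq:gsym}, which is symmetric in $x$ and $q/x$.
\end{proof}

For a power series $F(q)$ and $0\le r\le3$, let $F_r$ be the sum of those terms of $F$ whose exponent is congruent to $r$ modulo $4$. Thus
\begin{equation}\label{eq:twist}
F(\omega q)=F_0+\omega F_1+\omega^2F_2+\omega^3F_3\qquad\text{if }\omega^4=1 .
\end{equation}
Put $A:=\Jb_{4,8}=\varphi(q^4)$ and $B:=q\Jb_{0,8}$. Applying \eqref{eq:split} once to $\varphi$ and twice to $\psi$, we get
\begin{gather}
\varphi(\pm q)=A\pm B,\qquad \psi_0+\psi_2=\Jb_{6,16},\qquad \psi_1+\psi_3=q\Jb_{14,16}=q\Jb_{2,16},\label{eq:two}\\
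\psi_0=\Jb_{28,64},\qquad\psi_1=q\Jb_{20,64},\qquad\psi_2=q^6\Jb_{60,64},\qquad\psi_3=q^3\Jb_{52,64}.\label{eq:four}
\end{gather}
Replacing $q$ by $iq$ in \eqref{eq:two} evaluates the two differences
\begin{equation}\label{eq:ab}
\alpha:=\psi_0-\psi_2=J_{6,16},\qquad \beta:=\psi_1-\psi_3=qJ_{2,16}.
\end{equation}

\section{Proof of Theorem \ref{thm:key}}\label{sec:key}
We use the classical method of a functional equation and cancellation of poles, as in \cite{ASD,H,Y}. Let $E(x)$ be the left side of \eqref{eq:key} minus the right side, and put $e(x):=E(x)/\big(x(1-x)\big)$. By \eqref{eq:R} and \eqref{eq:K},
\begin{equation}\label{eq:e}
\begin{split}
e(x)&=g(x;q)+qg(-qx^2;q^4)+\frac{1-qx^{-2}g(-qx^{-2};q^4)}{x}\\
&\qquad-\frac{\varphi(q)J_1^2}{j(x;q)\cdot xj(-qx^2;q^2)}.
\end{split}
\end{equation}
We must show that $e=0$, which is the usual form of Ramanujan's identity.

\smallskip
\emph{Two symmetries.} The map $x\mapsto1/x$ exchanges the last two terms of \eqref{eq:key} and fixes the others. Hence $E(1/x)=E(x)$, that is, $e(1/x)=-x^3e(x)$.

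The map $x\mapsto q/x$ fixes each of the four terms of \eqref{eq:e}. For the first two this is \eqref{eq:gsym}. By \eqref{eq:R} the third equals $R(-qx^{-2};q^4)/(x+q/x)$, and the map sends $-qx^{-2}$ to its reciprocal. In the fourth, the map fixes $j(x;q)$, and it permutes the terms of $xj(-qx^2;q^2)=\sum_nq^{n^2}x^{2n+1}$ by $n\mapsto-n-1$. Combining the two symmetries,
\begin{equation}\label{eq:fe}
e(qx)=e(1/x)=-x^3e(x).
\end{equation}

\smallskip
\emph{One residue.} By \eqref{eq:e}, the poles of $e$ are at most simple, and they lie in the two disjoint sets given by $x\in q^{\mathbb{Z}}$ and by $-qx^2\in q^{2\mathbb{Z}}$. To show that there are no poles, it is enough by \eqref{eq:fe} to consider $x=1$ and $-qx^2=1$.

At $x=1$ the function $E$ is holomorphic, and $E(1)=R(1;q)-K(1;q)=0$. So $e$ has no pole there.

Now let $-qx_0^2=1$. The first and third terms of \eqref{eq:e} are holomorphic at $x_0$, since $-qx_0^{-2}=q^2$. By \eqref{eq:split}, $x_0j(x_0;q)=-x_0^2j(q^2;q^4)=\varphi(-q^2)/q$. Also $j(y;q^2)/(1-y)\to J_2^3$ as $y\to1$. Proposition \ref{prop:g} and \eqref{eq:prod} therefore give
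\[
\lim_{x\to x_0}(1+qx^2)\,e(x)=\frac q{J_4}-\frac{q\,\varphi(q)J_1^2}{\varphi(-q^2)J_2^3}=0 .
\]

Thus $e(x)=\sum_{n\in\mathbb{Z}}e_nx^n$ on all of $\mathbb{C}^*$, and \eqref{eq:fe} says that $e_n=-q^{-n}e_{n-3}$. If some $e_n$ were nonzero, then $|e_{n+3k}|\to\infty$ as $k\to\infty$, contradicting convergence at $x=1$. Hence $e=0$. \qed

\section{Proofs of Theorems \ref{thm:8} and \ref{thm:4}}\label{sec:main}
All the mock theta terms come from the single power series
\[
\mu(q):=-1+q^2g(-q^2;q^{16})-q^5g(-q^6;q^{16}).
\]
For $a$ modulo $8$ and a power series $F$, define $L_a(F)$ and $X_a$ by
\[
\begin{array}{c|ccccc}
a&0&\pm1&\pm2&\pm3&4\\ \hline
L_a(F)&-2F_0&F_0-F_1&F_1+F_3&F_2-F_3&-2F_2\\
X_a&\alpha-\beta&\beta&0&-\beta&\beta-\alpha
\end{array}
\]
Both theorems are obtained by multiplying out the following pair of formulas.

\begin{proposition}\label{prop:main}
For every integer $a$,
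\begin{align*}
D_C(a,8)&=\frac1{8J_4}\Big[(-1)^a\varphi(-q)\psi(-q)+2\cos\big(\tfrac{\pi a}2\big)\varphi(-q)\psi(q)+4\varphi(-q^4)X_a\Big],\\
D(a,8)&=\frac1{8J_4}\Big[(-1)^a\varphi(-q)\psi(-q)+2\cos\big(\tfrac{\pi a}2\big)\varphi(q)\psi(q)+4\varphi(q)X_a\Big]\\
&\qquad+\frac{A}{J_4}L_a(\psi)+L_a(\mu).
\end{align*}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:8}]
By \eqref{eq:four}, the arguments $a_0,\dots,a_7$ of $8J_4\vartheta_8$ multiply, in order, the eight products heading the table below. The rows follow from $\varphi(\pm q)=A\pm B$ and $\psi(\pm q)=\psi_0\pm\psi_1+\psi_2\pm\psi_3$.
\[
\begin{array}{l|rrrrrrrr}
&A\psi_0&B\psi_3&A\psi_1&B\psi_0&B\psi_1&A\psi_2&A\psi_3&B\psi_2\\ \hline
v_1:=\varphi(-q)\psi(-q)&1&1&-1&-1&1&1&-1&-1\\
v_2:=\varphi(-q)\psi(q)&1&-1&1&-1&-1&1&1&-1\\
v_3:=\varphi(q)\psi(q)&1&1&1&1&1&1&1&1\\
v_4:=\varphi(q)(\alpha-\beta)&1&1&-1&1&-1&-1&1&-1\\
v_5:=\varphi(q)\beta&0&-1&1&0&1&0&-1&0
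\end{array}
\]

For the crank, the first two terms in the bracket add up to $v_1+2v_2$ when $a=0,4$, to $-v_1$ when $a$ is odd, and to $v_1-2v_2$ when $a=\pm2$. These give the stated arguments of $\vartheta_8$. The third term gives the stated $\vartheta_8'$, because $8J_4\vartheta_8'(c_0,\dots,c_3)=4\varphi(-q^4)\sum_rc_r\psi_r$.

For the rank, $g(-q^2;q^{16})$ and $g(-q^6;q^{16})$ are power series in $q^2$ by \eqref{eq:gsym}. Hence
\[
\mu_0+\mu_2=-1+q^2g(-q^2;q^{16}),\qquad \mu_1+\mu_3=-q^5g(-q^6;q^{16}).
\]
These equations and their images under $q\mapsto iq$ show that
\[
G_8(b_0,\dots,b_3)=b_0(\mu_2-\mu_0)+b_1(\mu_0+\mu_2)+b_2(\mu_3-\mu_1)-b_3(\mu_1+\mu_3).
\]
Proposition \ref{prop:main} now reads
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l}
a&8J_4\big(D(a,8)-L_a(\mu)\big)&L_a(\mu)\\ \hline
0&v_1+2v_3+4v_4-8A\psi_0&G_8(1,-1,0,0)\\
\pm1&-v_1+4v_5+8A\psi_0-8A\psi_1&\frac12G_8(-1,1,1,1)\\
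\pm2&v_1-2v_3+8A\psi_1+8A\psi_3&G_8(0,0,0,-1)\\
\pm3&-v_1-4v_5+8A\psi_2-8A\psi_3&\frac12G_8(1,1,-1,1)\\
4&v_1+2v_3-4v_4-16A\psi_2&G_8(-1,-1,0,0)
\end{array}
\]
where in the row $a=0$ a further $-8A\psi_0$ is to be added, so that the full entry is
\[
v_1+2v_3+4v_4+8AL_0(\psi)=v_1+2v_3+4v_4-16A\psi_0 .
\]
By the first table this has coefficients $(-9,7,-3,5,-1,-1,5,-3)$. The other four rows give the stated arguments of $\vartheta_8$ by the same addition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:4}]
We have $D(a,4)=D(a,8)+D(a+4,8)$, and likewise for $D_C$. Add the corresponding lines of Theorem \ref{thm:8}. The terms $\vartheta_8'$ cancel, and \eqref{eq:two} gives
\[
2\vartheta_8(a_0,a_1,a_2,a_3,a_1,a_0,a_2,a_3)=\vartheta_4(a_0,a_1,a_2,a_3).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
By orthogonality of characters,
\begin{equation}\label{eq:fourier}
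D_C(a,8)=\frac18\sum_{\substack{x^8=1\\x\ne1}}x^{-a}K(x;q),\qquad
D(a,8)=\frac18\sum_{\substack{x^8=1\\x\ne1}}x^{-a}R(x;q).
\end{equation}

\emph{The theta terms.} We need the following values; for those of $K$ compare \cite{G2}.
\begin{equation}\label{eq:values}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c}
&J_4\,K(x;q)&j(-qx^2;q^2)\\ \hline
x=-1&\varphi(-q)\psi(-q)&\varphi(q)\\
x^2=-1&\varphi(-q)\psi(q)&\varphi(-q)\\
x^4=-1&\varphi(-q^4)\big(\alpha-\beta+(x+x^{-1})\beta\big)&\varphi(-q^4)
\end{array}
\end{equation}
The last column comes from $j(-qx^2;q^2)=\sum_nx^{2n}q^{n^2}$, in which the terms with $n$ odd cancel when $x^4=-1$. By \eqref{eq:K}, $K(-1;q)=J_1^3/J_2^2$ and $K(\pm i;q)=J_1J_2/J_4$, so \eqref{eq:prod} gives the first two rows. If $x^4=-1$, then $(1-x^2t^2)(1-x^{-2}t^2)=1+t^4$, and so
\[
K(x;q)=\frac{(q)_\infty(-xq)_\infty(-q/x)_\infty}{(-q^4;q^4)_\infty}=\frac{\varphi(-q^4)}{J_4}\cdot\frac{j(-x;q)}{1+x}.
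\]
This is the third row, since \eqref{eq:split} and \eqref{eq:twist} give
\[
j(-x;q)=\psi(x^2q)+x\psi(x^{-2}q)=(1+x)\alpha+(x^2+x^{-1})\beta .
\]

The sum of $x^k$ over $x^4=-1$ is $4(-1)^{k/4}$ if $4\mid k$, and is $0$ otherwise. Hence
\[
\sum_{x^4=-1}x^{-a}\big(\alpha-\beta+(x+x^{-1})\beta\big)=4X_a,
\]
and inserting \eqref{eq:values} into \eqref{eq:fourier} proves the formula for $D_C(a,8)$.

For $D(a,8)$ we insert \eqref{eq:key} into \eqref{eq:fourier}. Multiplication by $\varphi(q)/j(-qx^2;q^2)$ leaves the first value of $J_4K$ in \eqref{eq:values} unchanged, and replaces the first factor of the other two by $\varphi(q)$. This gives the bracket in the formula for $D(a,8)$.

\smallskip
\emph{The mock theta terms.} Put $U(q):=qg(q;q^4)$, which is a power series by \eqref{eq:gsym}. When $x^8=1$, the last two terms of \eqref{eq:key} are
\[
(x^{-1}-1)U(-x^2q)+(x-1)U(-x^{-2}q).
\]
By \eqref{eq:twist} this equals
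\[
\sum_{r=0}^3(-1)^r\big(x^{2r-1}+x^{1-2r}-x^{2r}-x^{-2r}\big)U_r=\sum_{b\bmod 8}L_b(U)\,x^b .
\]
It vanishes at $x=1$, so its contribution to \eqref{eq:fourier} is $L_a(U)$.

Finally, replace $(x,q)$ by $(q,q^4)$ in \eqref{eq:e}, where no term has a pole, and multiply by $q$. Since $e=0$, we obtain with the help of \eqref{eq:prod}
\[
U=\mu+\frac{\varphi(q^4)J_4^2}{\psi(-q)\psi(q^2)}=\mu+\frac{A}{J_4}\,\psi(q).
\]
As $A/J_4$ is a series in $q^4$, it follows that $L_a(U)=L_a(\mu)+AL_a(\psi)/J_4$.
\end{proof}

In Theorem \ref{thm:8}, the exponents congruent to $r$ modulo $4$ come exactly from $a_{2r}$, $a_{2r+1}$, $c_r$ and $\mu_r$. The relations of Lewis and Santa-Gadea can therefore be read off, as in \cite[Section 9]{M}. For example, $D_C(1,8)$, $D_C(3,8)$, $D(2,8)$ and $D(4,8)$ all have $(a_0,a_1)=(-1,-1)$, and none has a term in $c_0$ or $\mu_0$. This is \eqref{eq:LSG}.

\section{Proof of Theorem \ref{thm:ABCKM}}\label{sec:ABCKM}
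Subtracting lines of Theorems \ref{thm:4} and \ref{thm:8} gives
\begin{align*}
D(0,4)-D(2,4)&=-2\mu-(A-B)\psi(q)/J_4,\\
D(0,8)-D(4,8)&=G_8(2,0,0,0)-\big[(A\alpha+B\beta)-(B\alpha-A\beta)\big]/J_4,\\
D(1,8)-D(3,8)&=G_8(-1,0,1,0)+(A\alpha+B\beta)/J_4 .
\end{align*}
By \eqref{eq:prod}, both sides of
\begin{equation}\label{eq:last}
(A-B)\psi(q)=\varphi(-q^2)\psi(-q)
\end{equation}
equal $J_1J_2$. The right side is $J_{2,4}(\Jb_{6,16}-q\Jb_{2,16})$ by \eqref{eq:two}, which proves the first identity. Replacing $q$ by $iq$ turns \eqref{eq:last} into $(A-iB)(\alpha+i\beta)=\Jb_{2,4}(\alpha-i\beta)$. The real and imaginary parts of the coefficients give
\[
A\alpha+B\beta=\Jb_{2,4}\,\alpha,\qquad B\alpha-A\beta=\Jb_{2,4}\,\beta .
\]
The other two identities now follow from \eqref{eq:ab}. \qed

\end{document}
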